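\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmin}{\R_{\min}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\weakm}{\prec^{\rm w}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\GL}{\operatorname{GL}}

\title[Eigenvalue perturbation without genericity]{The Lidski\u\i-Vi\v{s}ik-Ljusternik theorem without genericity assumptions and the problem of Ma and Edelman}
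\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We remove the invertibility assumptions from the perturbation theorem of Vi\v{s}ik, Ljusternik and Lidski\u\i, and from its min-plus generalisation by Akian, Bapat and Gaubert. When a matrix has a limit after diagonal scaling by powers of a small parameter, we determine all the spectra compatible with this limit, however singular it is. For any matrix $\sA_0$, we show that the characteristic polynomials of the matrices $\sA_0+\eps b$ fill an explicit affine space. This answers the problem of Ma and Edelman for complex perturbations: for every Jordan structure, we list the possible first order asymptotics of the eigenvalues, and we give the equations, the codimension and the closure of the set of matrices $b$ producing each sequence of exponents.
\end{abstract}
\maketitle

\section{Introduction}
Consider a complex $n\times n$ matrix $\sA_\eps$, depending continuously on a small parameter $\eps>0$, with \emph{first order data} $(a,A)$:
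\begin{equation}\label{e-data}
(\sA_\eps)_{ij}=a_{ij}\eps^{A_{ij}}+o(\eps^{A_{ij}})\enspace.
\end{equation}
Here $a_{ij}\in\C$ may vanish, and $A_{ij}\in\R\cup\{+\infty\}$, the value $+\infty$ standing for a zero entry. We look for all the asymptotics
\[
\sL^i_\eps\sim\lambda_i\eps^{\Lambda_i},\qquad \Lambda_1\leq\cdots\leq\Lambda_n\enspace,
\]
that the eigenvalues of $\sA_\eps$ can have when the data are not generic.

The classical instance is
\begin{equation}\label{e-lin}
\sA_\eps=\sA_0+\eps b\enspace,
\end{equation}
with $\sA_0$ nilpotent. By the theorem of Vi\v{s}ik and Ljusternik~\cite{vl} and Lidski\u\i~\cite{lid}, each Jordan block of size $q$ yields $q$ eigenvalues of order $\eps^{1/q}$, provided that certain submatrices of $b$ are invertible. Ma and Edelman~\cite{me} asked for a classification of the behaviours which arise as $b$ ranges over all matrices. Special configurations were treated by them and by Moro, Burke and Overton~\cite{mbo}. An algorithm of Murota~\cite{murota} handles any one given matrix. Recently, Sayyad and Starkov~\cite{ss} tabulated splittings for the Jordan structures with $n\leq4$. We know of no classification for a general Jordan structure.

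The starting point of this paper is the work of Akian, Bapat and Gaubert~\cite{abg}. They showed that $\Lambda$ is weakly majorised by the sequence of roots of the min-plus characteristic polynomial of $A$, with equality for generic $a$~\cite[Th.~3.8]{abg}. Their generalised Lidski\u\i\ theorem~\cite[Th.~5.1]{abg} obtains the $\lambda_i$ from Schur complements in the limit of a diagonal scaling of $\sA_\eps$, as long as the required blocks are invertible. In~\cite{abg04,abg16}, they replaced the Schur complements by auxiliary pencils, which must be regular. These results leave open what happens when the hypotheses fail.

Our first main result, Theorem~\ref{th-first}, concerns the data~\eqref{e-data}. For a class of matrices $A$, and for \emph{every} $a$, it gives a necessary and sufficient condition for $n$ functions of $\eps$ to be the eigenvalues of a matrix satisfying~\eqref{e-data}. The class covers all diagonal scalings. We thus obtain a version of~\cite[Th.~5.1]{abg} which has no invertibility assumption and which includes a converse (Corollary~\ref{cor-scal}). For arbitrary $A$, we show that the regularity assumption of~\cite{abg04,abg16} is necessary for the data to determine the eigenvalues of a given order (Proposition~\ref{prop-dich}).

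To go further, one must use that~\eqref{e-lin} is an exact identity. Our second main result, Theorem~\ref{th-range}, determines the range of the map $b\mapsto\det(YI-\sA_0-\eps b)$ for every $\sA_0$, and likewise for perturbations of any degree in $\eps$. The range is the affine space defined by the evident conditions of degree and divisibility, the map is open, and all its fibres have the same dimension.

From this we derive the classification asked for by Ma and Edelman (Theorem~\ref{th-me}). A sequence $\Lambda$ occurs in~\eqref{e-lin} if, and only if, it is weakly majorised by the generic sequence, its Newton polygon has integer vertices, and its finite terms have mean at most $1$. The coefficients $\lambda_i$ are subject only to the symmetry of conjugate Puiseux series. The codimension of the set of $b$ with exponents $\Lambda$ is a number of lattice points, and the closure relation between these sets is weak majorisation. Some of these sets consist entirely of singular cases of~\cite{abg,abg16}, whichever basis is used (Example~\ref{ex-reach}).

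Theorem~\ref{th-range} has antecedents outside perturbation theory. For linear perturbations, the coefficients of the characteristic polynomial generate a Mishchenko-Fomenko algebra, and the density of the range amounts to algebraic independence results found in~\cite{fm,my}. When $\sA_0$ has one Jordan block per eigenvalue, the linear case of Theorem~\ref{th-range} is a theorem of Moreau~\cite{moreau}, which extends one of Ovsienko and rests on the study of the nilpotent bicone by Charbonnel and Moreau~\cite{cm}. It does not cover several blocks with the same eigenvalue, which is the situation of Lidski\u\i's theorem. We pass from one fibre to all fibres as in~\cite{moreau}, but we bound the dimension of that fibre differently. We adapt the idea of Laumon~\cite{laumon}, Faltings~\cite{faltings} and Ginzburg~\cite{ginzburg} that the global nilpotent cone is isotropic; the use of a triangular form follows Ginzburg. For parabolic Higgs bundles, the range and the flatness of the Hitchin map are studied in~\cite{bk,sww}; see also~\cite{wen} for the projective line. Here the bundle must be trivial and one value of the Higgs field is prescribed exactly, with no stability condition, and we give a direct proof in terms of matrices. The form of Theorem~\ref{th-me} parallels known results on Newton strata of $p$-divisible groups~\cite{oort}.

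Finally, we indicate the limits of these results. They concern complex matrices (see Remark~\ref{rk-real}), and we do not treat eigenvectors. For a matrix of exponents $A$ outside the class of Theorem~\ref{th-first}, we describe the possible eigenvalues one at a time, but not jointly.

\section{Preliminaries}
We write $[n]=\{1,\ldots,n\}$ and $\rmin=\R\cup\{+\infty\}$, and we use the ordinary notation $\min$ and $+$ for the min-plus laws. Functions of $\eps$ are continuous, and are considered for small $\eps>0$ only. As in~\cite{abg}, $f\simeq c\eps^T$ means $f=c\eps^T+o(\eps^T)$, where $c$ may be zero. The $k$-th elementary symmetric function is denoted by $e_k$.

\subsection{Min-plus characteristic polynomials}
Let $\Sym^k$ be the set of permutations $\sigma$ of subsets $J\subset[n]$ with $k$ elements. For $x\in\C^{n\times n}$ and $A\in\rmin^{n\times n}$, put
\[
x^\sigma=\prod_{j\in J}x_{j\sigma(j)},\qquad |\sigma|_A=\sum_{j\in J}A_{j\sigma(j)},\qquad T_k=\min_{\sigma\in\Sym^k}|\sigma|_A,\qquad T_0=0\enspace.
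\]
The value of $e_k$ at the eigenvalues of $x$ is $\tr_k(x)=\sum_{\sigma\in\Sym^k}\sgn(\sigma)x^\sigma$. When $T_k$ is finite, we keep the optimal terms of this sum:
\[
\tau_k(x)=\sum_{\sigma\in\Sym^k,\ |\sigma|_A=T_k}\sgn(\sigma)x^\sigma,\qquad\tau_0=1\enspace.
\]
Thus,
\begin{equation}\label{e-expand}
\eps^{-T_k}\tr_k\big((x_{ij}\eps^{A_{ij}})\big)=\tau_k(x)+\sum_{T_k<|\sigma|_A<+\infty}\eps^{|\sigma|_A-T_k}\sgn(\sigma)x^\sigma\enspace.
\end{equation}
The min-plus characteristic polynomial function of $A$ factors as
\[
\widehat P_A(y)=\min_{0\leq k\leq n}\big(T_k+(n-k)y\big)=\sum_{i=1}^n\min(y,\gamma_i)\enspace,
\]
where $\Gamma=(\gamma_1\leq\cdots\leq\gamma_n)$ is its sequence of \emph{roots}, see~\cite[Sections~2.2 and~3.3]{abg}. The least root $\gamma_1=\min_{k\geq1}T_k/k$ is the minimal circuit mean of $A$.

\subsection{Newton polygons and majorisation}
For a nondecreasing sequence $\Lambda\in\rmin^n$, let $S_k=S_k(\Lambda)=\Lambda_1+\cdots+\Lambda_k$, with $S_0=0$. A \emph{break} of $\Lambda$ is an index $k\in[n]$ such that $\Lambda_k<\Lambda_{k+1}$, where $\Lambda_{n+1}=+\infty$. We write $\Lambda\weakm\Lambda'$ (weak majorisation) if $S_k(\Lambda)\geq S_k(\Lambda')$ for all $k$. It is enough to check this inequality at the breaks of $\Lambda$. Indeed, $S_k(\Lambda)$ is affine in $k$ up to the first break and between consecutive breaks, and infinite after the last one, whereas $S_k(\Lambda')$ is convex.

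We use the Newton-Puiseux theorem in the following form, compare~\cite[Th.~3.1]{abg}. A root which vanishes identically has exponent $+\infty$.

\begin{lemma}\label{lem-newton}
Let $\sP=\sum_{k,j}c_{kj}\eps^jY^{n-k}\in\C[\eps,Y]$ be monic of degree $n$ in $Y$, and set $c_{kj}=0$ when $j$ is not a nonnegative integer. The roots of $\sP$ have first order asymptotics $\lambda_i\eps^{\Lambda_i}$. A given $\Lambda$ is their sequence of exponents if, and only if,
\begin{equation}\label{e-strat}
c_{kj}=0\ \text{ for all }j<S_k,\qquad c_{k,S_k}\neq0\ \text{ for every break }k\enspace.
\end{equation}
In that case, if $\alpha\in\R$ and $\{i\mid\Lambda_i=\alpha\}=\{k'+1,\ldots,k''\}$, then $\lambda_{k'+1},\ldots,\lambda_{k''}$ are the roots of
\begin{equation}\label{e-edge}
\sum_{k=k'}^{k''}c_{k,S_k}\lambda^{k''-k}\enspace.
\end{equation}
\end{lemma}

\subsection{A lifting lemma}
The next lemma will replace the implicit function theorem, which does not apply at the singular points we are interested in.

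\begin{lemma}\label{lem-lift}
Let $G,H_1,\ldots,H_p:\C^N\to\C^{N'}$ be polynomial maps, let $\theta_1,\ldots,\theta_p>0$, and let $a\in\C^N$ satisfy $\dim G^{-1}(G(a))\leq N-N'$. Then $G$ maps every neighbourhood of $a$ onto a neighbourhood of $G(a)$. Moreover, for every continuous function $y(\eps)$ tending to $G(a)$, there is a continuous function $x(\eps)$ tending to $a$ such that, for small $\eps$,
\[
G(x(\eps))+\sum_{i=1}^p\eps^{\theta_i}H_i(x(\eps))=y(\eps)\enspace.
\]
\end{lemma}
\begin{proof}
After restricting the maps to a generic affine subspace of dimension $N'$ through $a$, we may assume that $N=N'$ and that $a$ is isolated in its fibre. Then $(0,a)$ is isolated in its fibre for the map $F(u,x)=(u,G(x)+\sum_iu_iH_i(x))$ from $\C^{p+N}$ to itself. Near a point which is isolated in its fibre, a holomorphic map between spaces of equal dimension is open and has discrete fibres~\cite[Ch.~3]{gr}. Applied to $G$, this gives the first assertion.

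Near $(0,a)$, the map $F$ is open, discrete and, being holomorphic, sense-preserving. For such a map, every path starting at $F(0,a)$ has an initial segment which lifts to a path starting at $(0,a)$~\cite[Ch.~II, Section~3]{rickman}. It remains to lift $\eps\mapsto(\eps^{\theta_1},\ldots,\eps^{\theta_p},y(\eps))$.
\end{proof}

\section{Asymptotics of eigenvalues for arbitrary leading coefficients}
\subsection{Statement and illustration of the result}
We call \emph{lift} of $(a,A)$ any matrix $\sA_\eps$ satisfying~\eqref{e-data}. Equivalently, $(\sA_\eps)_{ij}=x_{ij}(\eps)\eps^{A_{ij}}$, where $x(\eps)\to a$ and $\eps^{+\infty}=0$.

\begin{theorem}\label{th-first}
Assume that, for each $k\in[n]$, the minimum $T_k$ is finite and is attained by the permutation $i\mapsto k+1-i$ of $[k]$. Let $a\in\C^{n\times n}$ be arbitrary. Then $n$ functions $\sL^1_\eps,\ldots,\sL^n_\eps$ are the eigenvalues of a lift of $(a,A)$, counted with multiplicities, if, and only if,
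\begin{equation}\label{e-iff}
e_k(\sL^1_\eps,\ldots,\sL^n_\eps)\simeq\tau_k(a)\,\eps^{T_k},\qquad k=1,\ldots,n\enspace.
\end{equation}
\end{theorem}

By Jensen's inequality, the assumption holds when $A_{ij}=U_i+V_j+h(i+j)$, where $U_i+V_i$ is nondecreasing in $i$, and $h$ is convex and nondecreasing. The case $h=0$ reads as follows.

\begin{corollary}[Generalised Lidski\u\i\ theorem without invertibility]\label{cor-scal}
Let $U,V\in\R^n$, and number the indices so that $\beta_i=U_i+V_i$ is nondecreasing. Let $s\in\C^{n\times n}$ be arbitrary. Then $\sL^1_\eps,\ldots,\sL^n_\eps$ are the eigenvalues of a matrix such that
\begin{equation}\label{e-scal}
\eps^{-U_i-V_j}(\sA_\eps)_{ij}\to s_{ij}\quad\text{for all }i,j
\end{equation}
if, and only if, for all $k\in[n]$,
\[
e_k(\sL^1_\eps,\ldots,\sL^n_\eps)\simeq\Big(\sum_J\det s_{JJ}\Big)\eps^{\beta_1+\cdots+\beta_k}\enspace,
\]
where $J$ runs over the $k$-element sets with $\sum_{j\in J}\beta_j=\beta_1+\cdots+\beta_k$.
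\end{corollary}

For a general matrix $A$, and for $\gamma\in\R$, define
\[
f_\gamma(x,\lambda)=\sum_{k:\ T_k+(n-k)\gamma=\widehat P_A(\gamma)}(-1)^k\tau_k(x)\lambda^{n-k}\enspace.
\]
Up to sign, $f_\gamma(a,\cdot)$ is the determinant of the auxiliary pencil of~\cite{abg04,abg16}. Point~(1) below is the result of these papers in the case of a matrix. Point~(2) is its converse, in the spirit of Kapranov's theorem~\cite{ekl}.

\begin{proposition}\label{prop-dich}
Let $a\in\C^{n\times n}$, $A\in\rmin^{n\times n}$ and $\gamma\in\R$.
\begin{enumerate}
\item If $f_\gamma(a,\cdot)\neq0$, then every lift has one eigenvalue $\simeq\lambda\eps^\gamma$ for each root $\lambda$ of $f_\gamma(a,\cdot)$, counted with multiplicity, and its other eigenvalues satisfy $\eps^{-\gamma}|\sL_\eps|\to\infty$.
\item If $f_\gamma(a,\cdot)=0$, then, for every $\lambda\in\C\setminus\{0\}$, some lift has the eigenvalue $\lambda\eps^\gamma$.
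\end{enumerate}
\end{proposition}

\begin{remark}
Let us compare Corollary~\ref{cor-scal} with~\cite[Th.~5.1]{abg}. Given an irreducible $A$, the proof of that theorem constructs, from the critical values $\beta_i$ of $A$ and a min-plus eigenvector, a scaling for which~\eqref{e-scal} holds. It then uses no other property of $\sA_\eps$. Let $\alpha$ be a critical value, $C=\{i\mid\beta_i<\alpha\}$ and $C'=\{i\mid\beta_i=\alpha\}$. The theorem assumes that $r=s_{CC}$ is invertible, and involves the Schur complement $t=s_{C'C'}-s_{C'C}r^{-1}s_{CC'}$.

Under this assumption, for $k=\#C+p$ with $0\leq p\leq\#C'$, the sum of minors in Corollary~\ref{cor-scal} equals $\det(r)\tr_p(t)$. So, for the exponents $U_i+V_j$,
\[
f_\alpha(s,\lambda)=\det(-r)\,\lambda^{n-\#C-\#C'}\det(\lambda I-t)\enspace,
\]
and Point~(1) gives back the theorem. Corollary~\ref{cor-scal} states everything that~\eqref{e-scal} implies about the spectrum, whether or not $r$ is invertible.
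\end{remark}

\begin{example}
Take $U=(0,1,2)$, $V=0$, and let $s$ be the permutation matrix exchanging $1$ and $3$. The leading principal minors of $s$ are $0,0,-1$, so that there is no Schur complement for $\alpha=1$ or $\alpha=2$. Moreover, $f_\gamma(s,\cdot)=0$ for all $0<\gamma<2$. The conditions of Corollary~\ref{cor-scal} are $e_1=o(1)$, $e_2=o(\eps)$ and $e_3\sim-\eps^3$. They force both $\sL^i_\eps$ and $\eps^2/\sL^i_\eps$ to tend to $0$. It follows that the first order asymptotics compatible with~\eqref{e-scal} are exactly those for which
\[
0<\Lambda_i<2,\qquad\Lambda_1+\Lambda_2+\Lambda_3=3,\qquad\lambda_1\lambda_2\lambda_3=-1\enspace.
\]
\end{example}

\subsection{Proof of Theorem~\ref{th-first} and Proposition~\ref{prop-dich}}
The necessity of~\eqref{e-iff} follows from~\eqref{e-expand}. For the sufficiency, we claim that every fibre of $\tau=(\tau_1,\ldots,\tau_n)$ has dimension at most $n^2-n$. We use an antidiagonal term order, a device familiar from determinantal ideals~\cite{km}.

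Give the variable $x_{ij}$ the weight $(i+j)^2$. Order the monomials first by degree, then by declaring larger the one of smaller weight, and break ties lexicographically. If $\sigma$ permutes a set $J$ with $k$ elements, then
\[
\sum_{j\in J}(j+\sigma(j))^2\geq\frac1k\Big(2\sum_{j\in J}j\Big)^2\geq k(k+1)^2\enspace,
\]
with equality throughout exactly when $J=[k]$ and $\sigma(j)=k+1-j$ for all $j$. By assumption, this permutation appears in $\tau_k$. Hence, the leading monomial of $\tau_k-\tau_k(a)$ is $\prod_{i+j=k+1}x_{ij}$. These $n$ monomials involve disjoint sets of variables, so their zero set has dimension $n^2-n$. An ideal and its initial ideal for a graded order define sets of equal dimension~\cite[Ch.~9, Section~3]{clo}, which proves the claim.

Now assume~\eqref{e-iff}. We apply Lemma~\ref{lem-lift} to the expansions~\eqref{e-expand}, with $G=\tau$ and $y_k(\eps)=\eps^{-T_k}e_k(\sL^1_\eps,\ldots,\sL^n_\eps)$. This provides $x(\eps)\to a$ such that the lift $(x_{ij}(\eps)\eps^{A_{ij}})$ has characteristic polynomial $\prod_i(Y-\sL^i_\eps)$. Theorem~\ref{th-first} is proved.

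For the proposition, we expand the determinant:
\begin{equation}\label{e-f}
\eps^{-\widehat P_A(\gamma)}\det\big(\lambda\eps^\gamma I-(x_{ij}\eps^{A_{ij}})\big)=f_\gamma(x,\lambda)+\sum_i\eps^{\theta_i}H_i(x,\lambda)\enspace,
\end{equation}
with finitely many polynomials $H_i$ and exponents $\theta_i>0$. Along a lift, this polynomial in $\lambda$ tends to $f_\gamma(a,\cdot)$, and Point~(1) follows from the continuity of roots. For Point~(2), fix $\lambda\neq0$. The polynomial $f_\gamma(\cdot,\lambda)$ is not zero, because distinct permutations give distinct monomials $x^\sigma$. It vanishes at $a$, so its fibre through $a$ is a hypersurface. By Lemma~\ref{lem-lift} with $y=0$, the expression~\eqref{e-f} vanishes along some $x(\eps)\to a$. \qed

\section{Characteristic polynomials of polynomial perturbations}
\subsection{Statement of the result}
In this section, $\sA_0\in\C^{n\times n}$ is arbitrary and $d\geq1$. For $b=(b_1,\ldots,b_d)\in(\C^{n\times n})^d$, we set
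\[
\chi(b)=\det(YI-\sA_0-\eps b_1-\cdots-\eps^db_d)\in\C[\eps,Y]\enspace.
\]
Let $\Delta_k\in\C[Y]$ be the monic greatest common divisor of the $k\times k$ minors of $YI-\sA_0$, with $\Delta_k=1$ for $k\leq0$. Let $q_1\geq\cdots\geq q_m$ be the degrees of the non-constant invariant factors of $\sA_0$. Then $\deg\Delta_{n-j}=\sum_{i>j}q_i$, and we put
\[
\delta=\delta(\sA_0)=\sum_{k<n}\deg\Delta_k=\sum_i(i-1)q_i\enspace.
\]
We denote by $\sB$ the affine space of polynomials
\[
\Delta_n(Y)+\sum_{j=1}^{dn}\eps^jp_j(Y),\quad\text{where }\Delta_{n-j}\text{ divides }p_j\text{ and }\deg p_j\leq n-\lceil j/d\rceil\enspace.
\]
Since $\deg\Delta_{n-j}\leq\max(n-j,0)\leq n-\lceil j/d\rceil$, we have
\begin{equation}\label{e-dimB}
\dim\sB=\sum_{j=1}^{dn}\big(n-\lceil j/d\rceil+1-\deg\Delta_{n-j}\big)=d\binom{n+1}2-\delta\enspace.
\end{equation}

\begin{theorem}\label{th-range}
The range of $\chi$ is $\sB$. The map $\chi:(\C^{n\times n})^d\to\sB$ is open, and every irreducible component of every fibre has dimension $d\binom n2+\delta$.
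\end{theorem}

For linear perturbations, the rank of $b$ can also be controlled. The degree of $\chi(b)$ in $\eps$ is at most $\rk b$, and this is the only obstruction.

\begin{proposition}\label{prop-rank}
Let $d=1$. Every element of $\sB$ of degree $r$ in $\eps$ is equal to $\chi(b)$ for some matrix $b$ of rank $r$.
\end{proposition}

Both results are proved in Section~\ref{sec-proof-range}, by means of a bound on the dimension of the fibre through $b=0$.

\subsection{Perturbations which do not move the spectrum}
Let $L$ be a field containing $\C$, and let $M\in L^{n\times n}$. We set
\[
E_M=\{[X,M]\mid X\in L^{n\times n}\},\qquad\rho(M)=\dim_LE_M\enspace,
\]
where $[X,M]=XM-MX$. The formula of Frobenius for the dimension of a centraliser~\cite[Ch.~VIII]{gant} gives
\begin{equation}\label{e-frob}
\rho(M)=n^2-n-2\delta(M)\enspace.
\end{equation}
The space $E_M$ carries the Kirillov-Kostant-Souriau form
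\[
\kappa_M([X,M],[X',M])=\tr([X,M]X')=\tr(M[X',X])=-\tr([X',M]X)\enspace.
\]
These three expressions show that $\kappa_M$ is well defined, alternating and non-degenerate.

Let $\partial,\partial'$ be two commuting derivations of $L$ vanishing on $\C$, acting entrywise on matrices. For $g\in\GL_n(L)$, put
\[
\omega(M,g)=\partial\tr\big(M(\partial'g)g^{-1}\big)-\partial'\tr\big(M(\partial g)g^{-1}\big)\enspace.
\]

\begin{lemma}\label{lem-omega}
Assume that $\det(YI-M)\in\C[Y]$. Then $\partial M$ and $\partial'M$ belong to $E_M$, and
\[
\kappa_M(\partial M,\partial'M)=\omega(M,g)
\]
for every $g\in\GL_n(L)$ such that $g^{-1}Mg$ is upper triangular.
\end{lemma}
\begin{proof}
Write $M=hJh^{-1}$, where $h\in\GL_n(L)$ and $J\in\C^{n\times n}$ is an upper triangular Jordan matrix. Let $X=(\partial h)h^{-1}$ and $X'=(\partial'h)h^{-1}$. Then $\partial M=[X,M]$, $\partial'M=[X',M]$ and $\partial X'-\partial'X=[X,X']$. Therefore,
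\[
\omega(M,h)=\tr([X,M]X')-\tr([X',M]X)+\tr(M[X,X'])=\kappa_M(\partial M,\partial'M)\enspace.
\]

Suppose now that $R=g^{-1}Mg$ and $u\in\GL_n(L)$ are upper triangular. When $g$ is replaced by $gu$, the quantity $\tr(M(\partial g)g^{-1})$ increases by
\[
\tr\big(R(\partial u)u^{-1}\big)=\sum_iR_{ii}\,\frac{\partial u_{ii}}{u_{ii}}\enspace,
\]
and similarly for $\partial'$. The $R_{ii}$ belong to $\C$, and $\partial(\partial'v/v)=\partial'(\partial v/v)$ for all $v\neq0$. Hence $\omega(M,gu)=\omega(M,g)$.

By the Bruhat decomposition of $h^{-1}g$, we can write $gu=hu'w$, where $u,u'$ are invertible upper triangular matrices and $w$ is a permutation matrix. Multiplying the second argument of $\omega$ on the right by a constant matrix does not change its value. Thus
\[
\omega(M,g)=\omega(M,gu)=\omega(M,hu')=\omega(M,h)\enspace.\qedhere
\]
\end{proof}

The interest of the lemma is that a triangular form of a matrix polynomial can be specialised at any point, which is not true of a Jordan form.

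\begin{proposition}\label{prop-null}
For $1\leq r\leq n$, the set $W_r=\{b\mid\chi(b)=\Delta_n,\ \rk b_d\leq r\}$ satisfies
\[
\dim W_r\leq\frac{r(2n-r-1)}2+(d-1)\binom n2+\delta\enspace.
\]
\end{proposition}
\begin{proof}
Let $W$ be an irreducible component of $W_r$. In the space of matrix polynomials of degree at most $d$ in $z$, let $Z$ be the Zariski closure of the image of $\GL_n(\C)\times W$ under
\[
(g,b)\mapsto g(\sA_0+zb_1+\cdots+z^db_d)g^{-1}\enspace.
\]
The variety $Z$ is irreducible. In a fibre of this map, $g$ determines $b$, and $g$ stays in one coset of the centraliser of $\sA_0$, which has dimension $n^2-\rho(\sA_0)$. Hence
\begin{equation}\label{e-low}
\dim Z\geq\dim W+\rho(\sA_0)\enspace.
\end{equation}

Let $K$ be the field of rational functions on $Z$. The coordinate functions of $Z$ generate $K$, and they form a matrix polynomial $M(z)=M_0+\cdots+z^dM_d$ with $M_i\in K^{n\times n}$. Polynomial identities valid on $Z$ hold in $K$, so that
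\[
\det(YI-M(z))=\Delta_n(Y),\qquad\rho(M_0)\leq\rho(\sA_0),\qquad\rk M_d\leq r\enspace.
\]
Choose a transcendence basis $t_1,\ldots,t_N$ of $K$ over $\C$, where $N=\dim Z$. The derivations $\partial_i=\partial/\partial t_i$ extend uniquely to $K$. They commute, and they are linearly independent over $K$. We extend them to $L=K(z)$ by $\partial_iz=0$. Fix two of them, $\partial$ and $\partial'$, and consider
\[
\varphi(z)=\kappa_{M(z)}\big(\partial M(z),\partial'M(z)\big)\in K(z)\enspace.
\]

We first show that $\varphi$ is a polynomial of degree at most $d$, and we identify its values. Some $h\in\GL_n(L)$ puts $M(z)$ in upper triangular form. Let $\mathcal O$ be a principal ideal domain with field of fractions $L$. By Hermite reduction, $h=gu$, where $g\in\GL_n(\mathcal O)$ and $u\in\GL_n(L)$ is upper triangular. Then $g^{-1}M(z)g$ is upper triangular, and $\varphi=\omega(M(z),g)$ by Lemma~\ref{lem-omega}. We use two choices of $\mathcal O$, both stable under the derivations.

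With $\mathcal O=K[z]$, we get $\varphi\in K[z]$. Evaluation at $s\in\C$ commutes with the derivations, and $g(s)\in\GL_n(K)$ triangularises $M(s)$. By Lemma~\ref{lem-omega} over $K$,
\begin{equation}\label{e-val}
\varphi(s)=\kappa_{M(s)}\big(\partial M(s),\partial'M(s)\big)\enspace.
\end{equation}

With $\mathcal O=K[z^{-1}]$, we get $z^{-d}\varphi=\omega(z^{-d}M(z),g)\in K[z^{-1}]$, whence $\deg\varphi\leq d$. Let $g_\infty$ be the value of $g$ at $z^{-1}=0$. Since the diagonal of $g^{-1}M(z)g$ is constant, $g_\infty^{-1}M_dg_\infty$ is strictly upper triangular. So $M_d$ is nilpotent, and the coefficient of $z^d$ in $\varphi$ is
\begin{equation}\label{e-lead}
\varphi_d=\omega(M_d,g_\infty)=\kappa_{M_d}(\partial M_d,\partial'M_d)\enspace.
\end{equation}

Like every polynomial of degree at most $d$, $\varphi$ satisfies
\begin{equation}\label{e-diff}
\sum_{s=0}^d(-1)^{d-s}\binom ds\varphi(s)-d!\,\varphi_d=0\enspace.
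\end{equation}
Equip $E=E_{M(0)}\times\cdots\times E_{M(d)}\times E_{M_d}$ with the direct sum of the forms $\kappa$, weighted by the coefficients of~\eqref{e-diff}. These coefficients are non-zero, so the form is non-degenerate. By~\eqref{e-val}--\eqref{e-diff}, the vectors
\[
v_i=(\partial_iM(0),\ldots,\partial_iM(d),\partial_iM_d)\in E,\qquad1\leq i\leq N\enspace,
\]
span a totally isotropic subspace. They are linearly independent over $K$. Indeed, if $\sum_ic_iv_i=0$, then, by interpolation, the derivation $\sum_ic_i\partial_i$ annihilates $M_0,\ldots,M_d$, and so it vanishes on $K$. We conclude that
\begin{equation}\label{e-up}
2\dim Z\leq\dim_KE\leq\rho(\sA_0)+d(n^2-n)+\rho(M_d)\enspace.
\end{equation}

The nilpotent matrix $M_d$ has at least $n-r$ Jordan blocks. Thus $\delta(M_d)\geq\binom{n-r}2$, and~\eqref{e-frob} gives $\rho(M_d)\leq r(2n-r-1)$. From~\eqref{e-low} and~\eqref{e-up}, we get
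\[
2\dim W\leq r(2n-r-1)+d(n^2-n)-\rho(\sA_0)\enspace,
\]
and it remains to substitute $\rho(\sA_0)=n^2-n-2\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-range} and Proposition~\ref{prop-rank}}\label{sec-proof-range}
The determinant $\chi(b)$ is a signed sum of products of a $p\times p$ minor of $\sum_i\eps^ib_i$ by the complementary minor of $YI-\sA_0$. Such a product contributes to $\eps^j$ only if $j/d\leq p\leq j$. Its degree in $Y$ is at most $n-p$, and it is divisible by $\Delta_{n-p}$, hence by $\Delta_{n-j}$. Therefore, $\chi(b)\in\sB$.

Put $\nu=d\binom n2+\delta$. By~\eqref{e-dimB}, $\nu=dn^2-\dim\sB$, so every component of a fibre has dimension at least $\nu$. Let $F$ be the set of points $b$ at which the fibre through $b$ has local dimension greater than $\nu$. It is closed, by Chevalley's semicontinuity theorem. For $t\neq0$, let $t\cdot b=(tb_1,\ldots,t^db_d)$. Since
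\begin{equation}\label{e-hom}
\chi(t\cdot b)(\eps,Y)=\chi(b)(t\eps,Y)\enspace,
\end{equation}
this action permutes the fibres, and it preserves $F$. If $F$ were not empty, letting $t\to0$ would give $0\in F$. This contradicts Proposition~\ref{prop-null} with $r=n$. So all components of all fibres have dimension $\nu$, and $\chi$ is open by Lemma~\ref{lem-lift}.

In particular, the range of $\chi$ contains a neighbourhood of $\chi(0)=\Delta_n$ in $\sB$. If $\sP\in\sB$, then $\sP(t\eps,Y)$ lies in this neighbourhood for small $t\neq0$, and~\eqref{e-hom} shows that $\sP$ is in the range. This proves Theorem~\ref{th-range}.

Now let $d=1$ and $1\leq r\leq n$, the case $r=0$ being trivial. Let $D_r$ be the cone of matrices of rank at most $r$, and let $\sB_r$ consist of the elements of $\sB$ of degree at most $r$ in $\eps$. Since $\chi(D_p)\subset\sB_p$ for all $p$, it suffices to show that $\chi(D_r)=\sB_r$.

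Assume first that $m\leq r$. Then $\dim\sB_r=\frac12r(2n-r+1)-\delta$, whereas $\dim D_r=r(2n-r)$. So Proposition~\ref{prop-null} says that $\dim W_r\leq\dim D_r-\dim\sB_r$. Cutting $D_r$ by $\dim W_r$ generic linear hyperplanes, we obtain a closed cone $D'$ with $\dim D'\geq\dim\sB_r$ and $D'\cap W_r=\{0\}$. The coordinates of $\chi-\Delta_n$ are homogeneous of positive degree, and their only common zero on $D'$ is the origin. Hence, the restriction of $\chi$ to $D'$ is a finite morphism. Its image is closed and has dimension $\dim D'$, so it is the whole of $\sB_r$.

If $m>r$, we may assume that $\sA_0$ is block diagonal, with a first block $\sA_0'$ carrying the $r$ invariant factors of largest degree. The second block has characteristic polynomial $\Delta_{n-r}$. If $\sP\in\sB_r$, then $\sP/\Delta_{n-r}$ belongs to the space $\sB_r$ of $\sA_0'$. We realise it by the first case, and we complete the resulting matrix by zeros. \qed

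\begin{remark}\label{rk-real}
Theorem~\ref{th-range} fails over $\R$. If $\sA_0$ is the nilpotent Jordan block of size $2$ and $d=1$, then $\chi(b)=Y^2-\eps Y\tr b-\eps b_{21}+\eps^2\det b$. The equation $\chi(b)=Y^2+\eps^2$ forces $b_{11}^2=-1$.
\end{remark}

\section{The problem of Ma and Edelman}
\subsection{Statement of the theorem}
From now on, $\sA_0$ is nilpotent, so that $q_1\geq\cdots\geq q_m$ are the sizes of its Jordan blocks. Let $\Gamma$ be the nondecreasing sequence in which each block contributes $q_i$ terms equal to $1/q_i$, and let
\[
T_k=\min\{j\mid q_1+\cdots+q_j\geq k\}=\lceil S_k(\Gamma)\rceil\enspace.
\]
This agrees with the earlier notation when $A$ is the matrix of exponents of~\eqref{e-lin} in a Jordan basis, for generic $b$. Since $\Delta_{n-j}=Y^{n-q_1-\cdots-q_j}$ for $j\leq m$, the space $\sB$ consists of all the polynomials
\[
Y^n+\sum_{(k,j)\in\Omega}c_{kj}\eps^jY^{n-k},\qquad\Omega=\{(k,j)\in[n]\times\Z\mid T_k\leq j\leq dk\}\enspace.
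\]
We write $c_{kj}(b)$ for the coefficients of $\chi(b)$. We denote by $\Sigma_\Lambda$ the set of $b$ such that the eigenvalues of $\sA_0+\eps b_1+\cdots+\eps^db_d$ have $\Lambda$ as their sequence of exponents. The problem of Ma and Edelman is the case $d=1$.

\begin{definition}
A nondecreasing sequence $\Lambda\in\rmin^n$ is \emph{admissible} if $\Lambda\weakm\Gamma$, if $S_k(\Lambda)$ is an integer at every break $k$, and if the finite terms of $\Lambda$, when there are any, have mean at most $d$.
\end{definition}

\begin{theorem}\label{th-me}
The set $\Sigma_\Lambda$ is non-empty if, and only if, $\Lambda$ is admissible. For admissible $\Lambda$, the following assertions hold.
\begin{enumerate}
\item Non-zero numbers $\lambda_i$, given for all $i$ with $\Lambda_i$ finite, are the leading coefficients of the eigenvalues for some $b\in\Sigma_\Lambda$ if, and only if, for every finite value $u/v$ of $\Lambda$, written in lowest terms, the multiset $\{\lambda_i\mid\Lambda_i=u/v\}$ is invariant under multiplication by the $v$-th roots of unity.
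\item The set $\Sigma_\Lambda$ is defined by the conditions~\eqref{e-strat} on the $c_{kj}(b)$. Each of its irreducible components has codimension
\[
\#\{(k,j)\in\Omega\mid j<S_k(\Lambda)\}\enspace.
\]
\item The closure of $\Sigma_\Lambda$ is the union of the sets $\Sigma_{\Lambda'}$ with $\Lambda'\weakm\Lambda$.
\item If $d=1$, the least rank of a matrix $b$ producing given asymptotics as in~(1) is the sum of the finite $\Lambda_i$.
\end{enumerate}
\end{theorem}

Point~(3) applies to every single $b\in\Sigma_{\Lambda'}$: each admissible sequence which weakly majorises $\Lambda'$ is obtained by an arbitrarily small change of $b$.

\subsection{Derivation of Theorem~\ref{th-me}}
If $\Sigma_\Lambda\neq\varnothing$, Lemma~\ref{lem-newton} shows that $(k,S_k)\in\Omega$ at every break $k$. So $S_k$ is an integer and $S_k(\Gamma)\leq S_k\leq dk$ at the breaks, which implies that $\Lambda$ is admissible.

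Conversely, let $\Lambda$ be admissible. Since $S_k/k$ is nondecreasing, $S_k\leq dk$ whenever $S_k$ is finite. Together with $\Lambda\weakm\Gamma$, this shows that
\begin{equation}\label{e-inomega}
(k,S_k)\in\Omega\quad\text{for all }k\in[n]\text{ such that }S_k\in\Z\enspace.
\end{equation}
Let $\sB_\Lambda\subset\sB$ be the coordinate subspace defined by the equalities in~\eqref{e-strat}, and let $\sB_\Lambda^\circ\subset\sB_\Lambda$ be the subset where all of~\eqref{e-strat} holds. By~\eqref{e-inomega}, $\sB_\Lambda^\circ$ is a dense open subset of $\sB_\Lambda$. By Lemma~\ref{lem-newton}, $\Sigma_\Lambda=\chi^{-1}(\sB_\Lambda^\circ)$, and this set is non-empty by Theorem~\ref{th-range}.

We prove~(1). On an edge $k'\leq k\leq k''$ of slope $u/v$, the number $S_k$ is an integer exactly when $v$ divides $k''-k$. So~\eqref{e-edge} is a polynomial in $\lambda^v$, and the invariance is necessary. If it holds, then $\prod_{k'<i\leq k''}(\lambda-\lambda_i)$ is a polynomial in $\lambda^v$ with non-zero constant term. Starting from $c_{00}=1$, we define the $c_{k,S_k}$ edge after edge, by requiring that~\eqref{e-edge} be $c_{k',S_{k'}}$ times this product. We set all the other coefficients to zero. By~\eqref{e-inomega}, the resulting polynomial $\sP$ belongs to $\sB_\Lambda^\circ$, and $\sP=\chi(b)$ for some $b$ by Theorem~\ref{th-range}.

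All the $\Lambda_i$ are positive, so the degree of this $\sP$ in $\eps$ is the sum of the finite $\Lambda_i$. No element of $\sB_\Lambda^\circ$ has a smaller degree. Hence,~(4) follows from Proposition~\ref{prop-rank}.

The number in~(2) is the codimension $c$ of $\sB_\Lambda$ in $\sB$. As $\Sigma_\Lambda$ is defined by $c$ equations in an open set, its components have codimension at most $c$. As the fibres of $\chi$ have dimension $dn^2-\dim\sB$, these components have codimension at least $c$.

Finally, since $\chi$ is continuous and open, taking inverse images commutes with taking closures. So the closure of $\Sigma_\Lambda$ is $\chi^{-1}(\sB_\Lambda)$. Let $\sP\in\sB$ have exponents $\Lambda'$. If $\Lambda'\weakm\Lambda$, then $\sP\in\sB_\Lambda$ by~\eqref{e-strat}. If $\sP\in\sB_\Lambda$, then $S_k(\Lambda')\geq S_k(\Lambda)$ at the breaks of $\Lambda'$, whence $\Lambda'\weakm\Lambda$. This proves~(3). \qed

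\subsection{The theorem of Vi\v{s}ik, Ljusternik and Lidski\u\i\ completed}
Let $d=1$, and let $\sA_0$ be in upper triangular Jordan form. The equations of $\Sigma_\Lambda$ can then be written with minors of $b$. Call \emph{segment} a non-empty interval $[u,v]$ of indices inside one Jordan block. To a set $F=\{[u_1,v_1],\ldots,[u_j,v_j]\}$ of disjoint segments, associate the submatrix $\Phi_F=(b_{v_\mu u_{\mu'}})_{1\leq\mu,\mu'\leq j}$. Then
\begin{equation}\label{e-minors}
c_{kj}(b)=(-1)^j\sum_F\det\Phi_F\enspace,
\end{equation}
where $F$ runs over the sets of $j$ disjoint segments with $k$ indices in total.

Indeed, the coefficient of $Y^{n-k}$ in $\chi(b)$ is the sum of the terms $(-1)^{\ell(\sigma)}(\sA_0+\eps b)^\sigma$ over $\sigma\in\Sym^k$, where $\ell(\sigma)$ is the number of cycles of $\sigma$. Expand the products. In a non-zero term of order $\eps^j$, deleting the $j$ arcs taken from $b$ leaves $j$ disjoint segments. The deleted arcs define a permutation $\pi$ of these segments with $\ell(\sigma)$ cycles, and $(-1)^{\ell(\sigma)}=(-1)^j\sgn(\pi)$. Each pair $(F,\pi)$ arises exactly once, which gives~\eqref{e-minors}.

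At a break $k$ of $\Gamma$, and for $j=T_k$, the sum~\eqref{e-minors} has a single term, in which $\Phi_F$ is one of Lidski\u\i's matrices (see~\cite[Section~7.1]{abg}). So these matrices are all invertible precisely on the open set $\Sigma_\Gamma$. The next result describes what remains when they are singular and the perturbation is known only to first order.

\begin{corollary}\label{cor-o}
Let $b\in\C^{n\times n}$ be arbitrary. Then $\sL^1_\eps,\ldots,\sL^n_\eps$ are the eigenvalues of a matrix of the form $\sA_0+\eps b+o(\eps)$ if, and only if,
\[
(-1)^ke_k(\sL^1_\eps,\ldots,\sL^n_\eps)\simeq c_{k,T_k}(b)\,\eps^{T_k},\qquad k=1,\ldots,n\enspace.
\]
\end{corollary}
\begin{proof}
These matrices are the $\sA_0+\eps x(\eps)$ with $x(\eps)\to b$, and
\[
(-1)^k\eps^{-T_k}\tr_k(\sA_0+\eps x)=c_{k,T_k}(x)+\sum_{j>T_k}\eps^{j-T_k}c_{kj}(x)\enspace.
\]
So the condition is necessary. The fibres of $G=(c_{k,T_k})_{k\in[n]}$ are inverse images under $\chi$ of affine subspaces of codimension $n$. By Theorem~\ref{th-range}, they have dimension $n^2-n$. The sufficiency now follows from Lemma~\ref{lem-lift}.
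\end{proof}

\subsection{Singular examples}
We keep $d=1$.

\begin{example}
Consider Wilkinson's example, with two Jordan blocks of sizes $3$ and $2$, which is discussed in~\cite{mbo} and~\cite[Section~7.3]{abg}. Here $(T_1,\ldots,T_5)=(1,1,1,2,2)$. By Theorem~\ref{th-me}, the sets $\Sigma_\Lambda$ of codimension at most $3$ are given by the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l}
\text{codimension}&\Lambda\\\hline
0&(\frac13,\frac13,\frac13,\frac12,\frac12)\\
1&(\frac25,\frac25,\frac25,\frac25,\frac25),\ (\frac13,\frac13,\frac13,1,1)\\
2&(\frac12,\frac12,\frac12,\frac12,1),\ (\frac13,\frac13,\frac13,1,2)\\
3&(\frac12,\frac12,\frac23,\frac23,\frac23),\ (\frac12,\frac12,\frac12,\frac12,2),\ (\frac13,\frac13,\frac13,\frac32,\frac32),\ (\frac13,\frac13,\frac13,1,3)
\end{array}
\]
The singular case solved in~\cite{abg} is the one with exponent $2/5$. Its equation is $c_{31}(b)=-b_{31}=0$.
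\end{example}

\begin{example}\label{ex-reach}
Let $\sA_0$ have a single Jordan block, of size $n\geq3$. By Theorem~\ref{th-me}, every fraction $u/v$ with $1\leq u\leq v\leq n$ occurs as $\Lambda_1$. For instance,
\[
\sA_\eps=\begin{bmatrix}\eps&1&0\\ \eps&0&1\\0&-\eps&0\end{bmatrix}
\]
has characteristic polynomial $Y^3-\eps Y^2-\eps^2$, and $\Lambda_1=2/3$. Suppose that $\Lambda_1$ is finite and is not the inverse of an integer. We claim that $f_{\Lambda_1}(a,\cdot)=0$ for all first order data $(a,A)$ of $\sA_0+\eps b$, in every basis independent of $\eps$.

Let $A$ first be the matrix of exact exponents, with entries in $\{0,1,+\infty\}$. If the graph of $\sA_0$ has a circuit, then $\gamma_1=0$. Otherwise, we may renumber the basis so that $\sA_0$ is strictly upper triangular. Since $\sA_0$ has rank $n-1$, its superdiagonal has no zero entry. Let $p-1$ be the largest value of $i-j$ with $b_{ij}\neq0$; we have $p\geq1$ because $\Lambda_1$ is finite. There is a circuit of length $p$ and weight $1$. Arcs of weight $0$ raise the index, and arcs of weight $1$ lower it by at most $p-1$, so no circuit has a smaller mean. Thus $\gamma_1=1/p$.

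In both cases, the inequality $\gamma_1\leq\Lambda_1$ given by the majorisation theorem~\cite{abg,abg16} is strict. Any other valid choice of $A$ has smaller or equal entries, which cannot increase $\gamma_1$. It follows that $\widehat P_A(\Lambda_1)<n\Lambda_1$. Since $\det(\lambda\eps^{\Lambda_1}I-\sA_\eps)=O(\eps^{n\Lambda_1})$, the claim follows from~\eqref{e-f}.

So, at no point of these sets $\Sigma_\Lambda$ can the dominant eigenvalues be obtained from the theorems of~\cite{abg,abg04,abg16}, even after a constant change of basis.
\end{example}

\end{document}
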